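\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }
\newcommand{\cO}{\mathcal O}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Bp}{\mathbf B_+}
\newcommand{\PP}{\mathbb P}

\title{Kawamata--Viehweg vanishing for liftable varieties\\ via poles of bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Kodaira vanishing survives in characteristic $p$ on varieties of dimension at most $p$ that lift modulo $p^2$. Esnault and Viehweg extended it to nef and big divisors, provided that an auxiliary boundary divisor lifts as well. It is open whether this proviso is needed. We prove a substitute that requires no lifting of the boundary. We deduce Kawamata--Viehweg and Grauert--Riemenschneider vanishing in every dimension, for Frobenius split varieties and for liftable morphisms satisfying Bertini's theorem, when $p$ is large compared with the dimension and the multiplicities of the exceptional locus.

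\section{Introduction}

\para Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$, and let $L$ be a nef and big divisor on $X$. In characteristic $0$ the Kawamata--Viehweg theorem states that
\begin{equation}\label{eq:KV}
H^i(X,\cO_X(-L))=0\qquad\text{for } i<n.
\end{equation}
Applied to pullbacks of ample divisors along a generically finite morphism $f$, it gives the Grauert--Riemenschneider theorem: $R^if_*\omega_X=0$ for $i>0$.

\para From now on $k$ has characteristic $p>0$, and \emph{lifts} means lifts to $W_2(k)$. Raynaud \cite{Ray} showed that (\ref{eq:KV}) can fail for ample $L$. It holds for ample $L$ if $X$ lifts and $p\geq n$, by \cite{DI}. The logarithmic form of the same argument gives the following.

\begin{Theorem}[\cite{EV}, \cite{Har}]
Let $B$ be a simple normal crossing (snc) divisor on $X$ such that $(X,B)$ lifts, and let $p>n$. Assume that $L-\Delta$ is ample for a $\mathbb Q$-divisor $\Delta$ supported on $B$ with coefficients in $[0,1)$. Then (\ref{eq:KV}) holds.
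\end{Theorem}

In characteristic $0$ one reduces the general case to this one by resolving the locus where $L$ is not ample. In characteristic $p$ neither that locus nor its resolution need lift when $X$ does. This leads to a question going back to \cite[Section 11]{EV}.

\begin{Question}\label{q:EV}
Assume that $X$ lifts and $p\geq n$. Does (\ref{eq:KV}) hold for every nef and big $L$?
\end{Question}

The answer is yes for surfaces (see \cite{DI}, \cite{EV}, \cite{Lan}). The analogous statement for klt pairs already fails on rational surfaces \cite{CT}.

\para Our first result holds for every nef and big divisor. For an effective divisor $A$ we write $A\supset\Bp(L)$ if the support of $A$ contains the base locus of $|mL-G|$ for some $m\geq 1$ and some ample divisor $G$. In other words, $A$ contains the augmented base locus of $L$ \cite{ELMNP}.

\begin{Theorem}\label{thm:ann}
Let $B$ be a possibly empty snc divisor such that $(X,B)$ lifts, and let $p\geq 3n$. Let $A\supset \Bp(L)$ be an effective divisor such that $L$ and $L-A$ are nef. Then the natural map
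\[H^i\big(X,\Omega^j_X(\log B)(-L)\big)\to H^i\big(X,\Omega^j_X(\log B)(-L+A)\big)\]
is zero for $i+j<n$.
\end{Theorem}

The divisor $A$ may be arbitrarily singular, and neither $A$ nor $L$ is assumed to lift. For a generically finite surjection $f:X\to Y$ onto a projective variety, let $Z\subset Y$ be the \emph{reduced} locus over which $f$ is not finite, with ideal sheaf $I_Z$.

\begin{Corollary}\label{cor:red}
If $X$ lifts and $p\geq 3n$, then $I_Z$ annihilates $R^if_*\Omega^j_X$ for $i+j>n$.
\end{Corollary}

\para To pass from annihilation to vanishing we need a bound on multiplicities. Call an effective divisor $A$ \emph{admissible} for $L$ if $A\supset\Bp(L)$ and $tL-A$ is nef for some $t\geq1$.

\begin{Definition}
Let $\mu\geq 1$ be an integer. A \emph{$\mu$-resolution} of $L$ consists of
\begin{itemize}
\item a proper birational morphism $\pi:X'\to U$, where $X'$ is smooth and $U\subseteq X$ is the complement of a finite set, and
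\item a reduced snc divisor $E$ on $X'$,
\end{itemize}
such that every point of $X'$ has a neighborhood on which $\pi^*A\leq \mu E$ for some admissible $A$.
\end{Definition}

The divisor $A$ may depend on the point, and none of these data is required to lift. If $L$ is the pullback of an ample divisor along $f:X\to Y$, it is enough that the scheme $f^{-1}(Z)$ have a log resolution with multiplicities at most $\mu$. For instance, $\mu=1$ works if $f^{-1}(Z)$ is smooth or is a reduced snc divisor. There is no restriction on the dimension of $Z$. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $L$ be a nef and big divisor with a $\mu$-resolution $(\pi,E)$, and let $p>2n^3\mu$.
\begin{itemize}
\item[(1)] If $X$ lifts, then the iterated Frobenius map
\[H^i(X,\cO_X(-L))\to H^i(X,\cO_X(-p^eL))\]
is zero for $i<n$ and $e\gg0$.
\item[(2)] If $X$ is Frobenius split, then (\ref{eq:KV}) holds.
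\item[(3)] Assume that for infinitely many $N$ prime to $p$ there is a smooth $H\in|NL|$ such that $(X,H)$ lifts and $E+\pi^*H$ has snc support. Then $H^i(X,\cO_X(-aL))=0$ for $i<n$ and all $a\geq1$ prime to $p$. In particular, (\ref{eq:KV}) holds.
\end{itemize}
\end{Theorem}

Part (3) gives the Grauert--Riemenschneider theorem for liftable morphisms that satisfy a separability condition and the bound on multiplicities (Corollary \ref{cor:GR}). Even the conclusion of part (1) is false for general smooth varieties \cite{BBK}.

\para This falls short of a complete answer to Question \ref{q:EV}. We cannot remove the bound on the multiplicities. For varieties that are not Frobenius split we also need the divisors $H$ in order to get vanishing, rather than vanishing up to Frobenius.

\para The proofs compare two ways in which pole orders change. Passing from Hodge cohomology to de Rham cohomology multiplies the pole order needed to kill a class by about $n$. Passing back through the Deligne--Illusie isomorphism divides it by $p$. Iterating brings the pole order down to one, which is Theorem \ref{thm:ann}. On a $\mu$-resolution the remaining poles have order less than $p$, and the logarithmic de Rham complex does not see such poles, whether or not the resolution lifts.

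\para A different way to handle boundaries is to strengthen the hypothesis on $X$. Extending work of Petrov, Ishizuka and Yoshikawa \cite{IY1} show that on a quasi-$F$-split variety the logarithmic de Rham complex of every snc divisor decomposes. They also show that this property passes to blow-ups of strata \cite{IY1} and of closed points \cite{IY2}. This gives Theorem \ref{thm:main}(2), with no bound on $p$, when an ample divisor $L-\Delta$ with snc boundary can be reached by such blow-ups. Here the morphism $\pi$ is arbitrary.

\para Sections \ref{sec:log} and \ref{sec:big} recall what we need about logarithmic de Rham complexes and about nef and big divisors. In Section \ref{sec:prim} we construct primitives of de Rham cocycles with controlled poles and prove Theorem \ref{thm:ann}. In Section \ref{sec:res} we glue these primitives on a resolution. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and of the corollaries.

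\section{Background on logarithmic de Rham complexes}\label{sec:log}

This section records three known facts in the form in which we use them.

\para Let $B$ be a reduced snc divisor on a smooth variety $X$. We regard all sheaves $\Omega^j_X(\log B)(M)$, for $M$ a divisor, as subsheaves of the sheaf of rational forms. Since $p$-th powers are closed, $\Omega_X^\bullet(\log B)(pM)$ is a complex under the exterior derivative. So is $\Omega_X^\bullet(\log B)(pM+D)$ for every $D$ supported on $B$. With $B$ understood, we put
\[\Hdg^\ell(M)=\bigoplus_{i+j=\ell}H^i\big(X,\Omega^j_X(\log B)(M)\big),\qquad
\dR^\ell(pM)=\mathbb H^\ell\big(X,\Omega^\bullet_X(\log B)(pM)\big).\]
Projection to the term of degree zero defines the \emph{edge map}
\[\dR^\ell(pM)\to H^\ell(X,\cO_X(pM)).\]
We denote the absolute Frobenius by $F$.

\begin{Theorem}[\cite{DI}, \cite{Kat}]\label{thm:DI}
If $(X,B)$ lifts, there is an isomorphism
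\[\bigoplus_{j<p}\Omega^j_X(\log B)[-j]\cong\tau_{<p}F_*\Omega^\bullet_X(\log B)\]
in the derived category of $\cO_X$-modules.
\end{Theorem}

Tensoring with $\cO_X(M)$ and using the projection formula, we get Frobenius-semilinear bijections
\begin{equation}\label{eq:DI}
\Hdg^\ell(M)\cong\dR^\ell(pM)\qquad(\ell<p).
\end{equation}
They are compatible with the maps induced by inequalities $M\leq M'$.

\para The next lemma needs no lifting and no properness. It is \cite[Lemma 3.3]{Har}; see also \cite{EV}. It says that the parabolic complex $F_*\Omega^\bullet_X(\log B)$ is acyclic in non-integral weights, as in \cite{Hab}.

\begin{Lemma}\label{lem:poles}
If $0\leq D\leq (p-1)B$, the inclusion
\[\Omega^\bullet_X(\log B)(pM)\to\Omega^\bullet_X(\log B)(pM+D)\]
is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
The statement is local, so we may take $M=0$. Let $B_1$ be a component with coefficient $r\geq1$ in $D$. By induction it suffices to show that the quotient of $\Omega^\bullet_X(\log B)(D)$ by $\Omega^\bullet_X(\log B)(D-B_1)$ is acyclic. Choose coordinates adapted to $B$ with $B_1=\{x_1=0\}$, and let $\iota$ be contraction with $x_1\partial/\partial x_1$. It preserves both complexes. On the quotient, the Lie derivative $d\iota+\iota d$ is multiplication by $-r$, which is invertible.
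\end{proof}

\para The last fact is the degeneration behind Koll\'ar's injectivity theorem \cite{Kol}. The counting argument is the one of \cite{DI} and \cite{EV}.

\begin{Lemma}\label{lem:edge}
Let $X$ be projective, and let $H\in|NL|$ be smooth, with $p\nmid N$. Assume that $(X,H)$ lifts, and take $B=H$. Given $0<a<N$, let $0<b<N$ be defined by $pb\equiv a \pmod N$. If $\ell<p$ and the edge map of $\dR^\ell(-pbL)$ is zero, then $H^\ell(X,\cO_X(-aL))=0$.
\end{Lemma}

\begin{proof}
Write $pb=a+rN$, so that $0\leq r<p$. The complex
\[\mathcal K=\Omega^\bullet_X(\log H)(-pbL+rH)\]
has terms isomorphic to $\Omega^j_X(\log H)(-aL)$. Put $h(a)=\dim\Hdg^\ell(-aL)$. By (\ref{eq:DI}), Lemma \ref{lem:poles} and the spectral sequence of the stupid filtration,
\[h(b)=\dim\dR^\ell(-pbL)=\dim\mathbb H^\ell(X,\mathcal K)\leq h(a).\]
This holds for all $a$, and $a\mapsto b$ is a permutation, so equality holds. Hence the spectral sequence degenerates in total degree $\ell$, and
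\[\dR^\ell(-pbL)\cong\mathbb H^\ell(X,\mathcal K)\to H^\ell(X,\cO_X(-aL))\]
is surjective. This map factors through the edge map of $\dR^\ell(-pbL)$.
\end{proof}

\section{Background on nef and big divisors}\label{sec:big}

Here we give examples of $\mu$-resolutions and prove the asymptotic statement from which our induction starts. From now on $X$ is smooth and projective of dimension $n$.

\para\label{par:nef} If $A\supset\Bp(L)$ and $P$ is nef, then $A\supset\Bp(L+P)$. Indeed, $mL-G=m(L+P)-(G+mP)$, and $G+mP$ is ample. Every effective $A$ such that $tL-A$ is ample for some $t\geq1$ is admissible. So admissible divisors exist for every nef and big $L$.

\para\label{par:ex} Let $f:X\to Y$ be a generically finite surjection and $L=f^*M$ with $M$ ample. Fix an ample divisor $G$ on $X$. The map $f^*f_*\cO_X(-G)\to\cO_X(-G)$ is surjective over $Y\setminus Z$, where $f$ is finite. Also $f_*\cO_X(-G)\otimes\cO_Y(mM)$ is globally generated for $m\gg0$. Hence the base locus of $|mL-G|$ lies in $f^{-1}(Z)$. It follows that $\operatorname{div}(f^*s)$ is admissible for every nonzero section $s$ of $I_Z(tM)$ with $t\geq 1$.

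Suppose that $\pi:X'\to X$ is proper and birational, that $X'$ is smooth, and that $I_Z\cO_{X'}=\cO_{X'}(-D)$ with $D\leq\mu E$ for a reduced snc divisor $E$. Choose $t$ so that $I_Z(tM)$ is globally generated. At each point of $X'$ one of its sections generates $I_Z\cO_{X'}$. So $(\pi,E)$ is a $\mu$-resolution of $L$.

\para\textbf{Remark.} A small value of $\mu$ does not force the boundary to lift. Blow up all $\mathbb F_p$-points of $\PP^2$, and let $A$ be the union of the strict transforms of the $\mathbb F_p$-lines. This divisor is smooth, and it is admissible for the divisor $L$ given by the curves of degree $p+1$ through the points. So $\mu=1$. The surface lifts, but the pair does not \cite{Lan}.

\begin{Lemma}\label{lem:start}
Let $L$ be nef and $A\supset\Bp(L)$. There are integers $c\geq1$ and $a\geq0$ such that
\[\Hdg^\ell(-N)\to\Hdg^\ell(-N+cA)\]
is zero for all $\ell<n$ and all divisors $N$ with $N-aL$ nef.
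\end{Lemma}

\begin{proof}
Put $\mathcal E_j=\omega_X\otimes\Omega^j_X(\log B)^\vee$. Choose $m$ and an ample $G$ so that the base locus of $|mL-G|$ lies in $A$. By Fujita's vanishing theorem \cite{Fuj}, after replacing $(m,G)$ by a multiple we have
\[H^i(X,\mathcal E_j(G+P))=0\quad\text{for all $i>0$, all $j$ and all nef $P$.}\]

Let $V=H^0(X,\cO_X(mL-G))$, and let $K$ be the Koszul complex of $V$. Its term in degree $-q$ is $K_q=\wedge^qV\otimes\cO_X(qG-qmL)$. It is exact outside $A$, so
\[\varinjlim_c\operatorname{Hom}_{D(X)}(\cO_X(-cA),K)=\mathbb H^0(X\setminus A,K)=0.\]
Choose $c\geq1$ such that the composite $\cO_X(-cA)\to\cO_X\to K$ vanishes. Then $\cO_X(-cA)\to\cO_X$ factors in $D(X)$ through $K'=[\cdots\to K_2\to K_1]$, with $K_1$ in degree zero.

Let $a=m\dim V$. If $N-aL$ is nef, the terms of $\mathcal E_j(N)\otimes K'$ have no higher cohomology. They lie in degrees at most zero, so this complex has no hypercohomology in positive degrees. Thus $H^i(\mathcal E_j(N-cA))\to H^i(\mathcal E_j(N))$ is zero for $i>0$. The lemma follows by Serre duality.
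\end{proof}

\section{Primitives with bounded poles}\label{sec:prim}

We now pass from Hodge cohomology to de Rham cohomology while keeping track of poles. We then use Frobenius to lower the constants of Lemma \ref{lem:start}.

\para Fix a finite affine open cover $\mathcal U$ of $X$ and a divisor $M$. For an effective divisor $D$ put
\[C^\ell(D)=\bigoplus_{j=0}^{\ell}\check C^{\ell-j}\big(\mathcal U,\Omega^j_X(\log B)(pM+D)\big),\]
and put $C^\ell(D)=0$ for $\ell<0$. These groups lie in the \v Cech--de Rham complex of rational forms, whose total differential we denote by $\partial$. The complex $C^\bullet(pD)$ computes $\dR^*(pM+pD)$. If $A$ is effective with local equation $s$, then
\[d(s^{-u}\eta)=s^{-u}d\eta-u\,s^{-u-1}ds\wedge\eta.\]
Hence $\partial C^\ell(uA)\subset C^{\ell+1}((u+1)A)$.

\begin{Lemma}\label{lem:prim}
Let $A$ be effective, and let $e\geq0$, $c\geq1$ and $\ell\geq 0$. Assume that
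\[\Hdg^\ell(pM+uA)\to\Hdg^\ell(pM+(u+c)A)\]
is zero for $e\leq u\leq e+(c+1)\ell$. Then every $x\in C^\ell(eA)$ with $\partial x=0$ can be written as $x=\partial y$ with
\[y\in C^{\ell-1}\big((e+(c+1)\ell)A\big).\]
\end{Lemma}

\begin{proof}
Put $u_j=e+(c+1)j$. We construct cochains $y_j\in C^{\ell-1}((u_j+c)A)$ of form degree $j$, for $0\leq j<\ell$. We require that the cocycle
\[z_j=x-\partial(y_0+\dots+y_{j-1})\]
have no component of form degree less than $j$, for $0\leq j\leq \ell$.

Suppose that $y_0,\dots,y_{j-1}$ are given. The component of $z_j$ of form degree $j$ is $w=x_j\pm dy_{j-1}$, where $x_j$ is the corresponding component of $x$ and $y_{-1}=0$. It lies in $C^\ell(u_jA)$. It is a \v Cech cocycle, because $\partial z_j=0$ and $z_j$ has no lower components. By assumption its class vanishes in
\[H^{\ell-j}\big(X,\Omega^j_X(\log B)(pM+(u_j+c)A)\big).\]
For $j<\ell$ this provides $y_j$. For $j=\ell$ it says that the global section $w$ is zero, so $z_\ell=0$. Take $y=\sum y_j$.
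\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ann}]
Like Raynaud's proof of Kodaira vanishing in \cite{DI}, this is a descending induction. Fix $\ell<n$. For $c\geq1$ and $a\geq0$ consider the following statement.
\begin{quote}
$S(c,a)$: the map $\Hdg^\ell(-N)\to\Hdg^\ell(-N+cA)$ is zero whenever $N-(a+c)L$ is nef.
\end{quote}
By Lemma \ref{lem:start}, $S(c,a)$ holds for some $c$ and $a$. The theorem follows from $S(1,0)$.

We claim that $S(c,a)$ implies $S(c',a')$ whenever
\begin{equation}\label{eq:ineq}
pc'\geq(c+1)\ell\qquad\text{and}\qquad p(a'+c')\geq a+c+(c+1)\ell.
\end{equation}
Let $N=(a'+c')L+P$ with $P$ nef. For $0\leq u\leq(c+1)\ell$ the divisor
\[(pN-uA)-(a+c)L=pP+u(L-A)+\big(p(a'+c')-a-c-u\big)L\]
is nef. So $S(c,a)$ gives the hypothesis of Lemma \ref{lem:prim} with $M=-N$ and $e=0$. By that lemma and the first inequality in (\ref{eq:ineq}), every cocycle in $C^\ell(0)$ is a coboundary in $C^\bullet(pc'A)$. That is, the map
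\[\dR^\ell(-pN)\to\dR^\ell(-pN+pc'A)\]
is zero. By (\ref{eq:DI}) so is $\Hdg^\ell(-N)\to\Hdg^\ell(-N+c'A)$. This proves the claim.

If $c\geq2$, then $p(c-1)\geq3n(c-1)\geq(c+1)\ell$. So (\ref{eq:ineq}) holds with $c'=c-1$ and $a'$ large. Repeating this step, we obtain $S(1,a)$ for some $a$. If $a\geq1$, then $(p-1)a\geq 2\ell+1$. So (\ref{eq:ineq}) holds with $c=c'=1$ and $a'=a-1$. Repeating this step gives $S(1,0)$.
\end{proof}

\section{De Rham classes on a resolution}\label{sec:res}

Each admissible divisor gives primitives with bounded poles on all of $X$, but only on part of $X'$ do these poles lie along $E$. In this section we glue them.

\begin{Proposition}\label{prop:edge}
Let $L$ be nef and big with a $\mu$-resolution $(\pi,E)$, and let $p>2n^3\mu$. There is a number $N_0$, depending only on $L$ and the resolution, with the following property. Let $B$ be an snc divisor such that $(X,B)$ lifts and $E+\pi^*B$ has snc support. Then the edge map
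\[\dR^\ell(-pbL)\to H^\ell(X,\cO_X(-pbL))\]
is zero for all $\ell<n$ and all $b$ with $pb>N_0$.
\end{Proposition}

\begin{proof}
Note that $p\geq3n$. Choose a finite open cover $V_1,\dots,V_r$ of $X'$ and admissible divisors $A_i$ such that $\pi^*A_i\leq\mu E$ on $V_i$. Choose $t\geq 1$ so that every $tL-A_i$ is nef, and put $N_0=2n^3t$. For $I\subseteq\{1,\dots,r\}$ write $A_I=\sum_{i\in I}A_i$ and $V_I=\bigcap_{i\in I}V_i$. We use the notation of Section \ref{sec:prim} with $M=-bL$.

\emph{Step 1: Hodge cohomology.} Let $I$ be nonempty, and let $u\geq 0$ satisfy $(u+1)|I|\leq2n^3$. Put $L'=pbL-uA_I$. Since $pb>(u+1)|I|t$, the divisors $L'-L$ and $L'-A_I$ are nef. So $A_I\supset\Bp(L')$ by Paragraph \ref{par:nef}. By Theorem \ref{thm:ann}, the map
\[\Hdg^m(pM+uA_I)\to\Hdg^m(pM+(u+1)A_I)\]
is zero for all $m<n$.

\emph{Step 2: compatible primitives.} Let $x\in C^\ell(0)$ be a cocycle, and put $y_\emptyset=x$. For $I=\{i_0<\dots<i_{q-1}\}$ with $q\geq1$ we construct
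\begin{equation}\label{eq:y}
y_I\in C^{\ell-q}(2\ell qA_I)\qquad\text{with}\qquad\partial y_I=\sum_\nu(-1)^\nu y_{I\setminus\{i_\nu\}}
\end{equation}
by induction on $q$. For $q>\ell+1$ both sides vanish for degree reasons, so let $q\leq\ell+1$.

The right side of (\ref{eq:y}) is a cocycle by the previous relations, and it lies in $C^{\ell-q+1}(2\ell(q-1)A_I)$. We apply Lemma \ref{lem:prim} to it, with the divisor $A_I$, $c=1$ and $e=2\ell(q-1)$. The values of $u$ that occur satisfy $u\leq2\ell q$. Hence
\[(u+1)q\leq(2(n-1)n+1)n\leq2n^3,\]
and Step 1 gives the hypothesis of the lemma. This produces $y_I$. Note that $y_I=0$ for $q>\ell$.

\emph{Step 3: pullback.} Let $B'$ be the support of $E+\pi^*B$. Consider the complexes
\[\mathcal K_0=\Omega^\bullet_{X'}(\log B')(p\pi^*M)\ \subset\ \mathcal K_1=\Omega^\bullet_{X'}(\log B')\big(p\pi^*M+(p-1)E\big).\]
The cochain $\pi^*x$ is a cocycle of $\mathcal K_0$ for the cover $\pi^{-1}\mathcal U$. For $1\leq q=|I|\leq\ell$ we have on $V_I$
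\[2\ell q\,\pi^*A_I\leq2\ell q^2\mu E\leq(p-1)E.\]
So $\pi^*y_I|_{V_I}$ is a cochain with values in $\mathcal K_1$.

Form the iterated \v Cech complex of $\mathcal K_1$ for the two covers $\pi^{-1}\mathcal U$ and $\{V_i\}$. The relations (\ref{eq:y}) say that the image of $\pi^*x$ in it is the coboundary of $\sum_{I\neq\emptyset}\pm\pi^*y_I|_{V_I}$, with signs depending only on $|I|$. Therefore the class of $\pi^*x$ vanishes in $\mathbb H^\ell(X',\mathcal K_1)$. By Lemma \ref{lem:poles} it vanishes in $\mathbb H^\ell(X',\mathcal K_0)$.

\emph{Step 4: descent.} Let $\xi\in H^\ell(X,\cO_X(pM))$ be the image of $x$ under the edge map. Edge maps commute with pullback, so $\pi^*\xi=0$. Consider the composite
\[\cO_U\to R\pi_*\cO_{X'}\to R\pi_*\omega_{X'/U}\to\cO_U\]
of the natural map, the Jacobian and the trace. It is the identity on a dense open set, hence everywhere. By the projection formula $\xi|_U=0$. So $\xi$ comes from cohomology with supports in the finite set $X\setminus U$. This vanishes in degrees less than $n$, because $X$ is smooth. Hence $\xi=0$.
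\end{proof}

\section{Proof of the main theorems}\label{sec:main}

It remains to prove Theorem \ref{thm:main} and to draw the consequences for higher direct images.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_0$ be as in Proposition \ref{prop:edge}, and let $i<n$.

(1) Take $B=0$. Since $p$-th powers are closed, the Frobenius map factors as
\[H^i(X,\cO_X(-bL))\to\dR^i(-pbL)\to H^i(X,\cO_X(-pbL)),\]
where the second arrow is the edge map. That arrow is zero for $b=p^{e-1}$ as soon as $p^e>N_0$.

(2) A smooth Frobenius split variety lifts \cite{Jos}. The splitting makes the map in (1) injective, so its source vanishes.

(3) Choose $N>\max(a,N_0)$ and $H$ as in the statement, and take $B=H$. Write $pb=a+rN$ as in Lemma \ref{lem:edge}. Since $p\nmid a$ we have $r\geq1$, so $pb>N_0$. By Proposition \ref{prop:edge} the edge map of $\dR^i(-pbL)$ is zero. Lemma \ref{lem:edge} now gives $H^i(X,\cO_X(-aL))=0$.
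\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:red}]
Let $M$ be ample on $Y$, and choose $t\geq1$ with $I_Z(tM)$ globally generated. Let $s$ be a nonzero section of it, and let $a\geq0$. By Paragraphs \ref{par:nef} and \ref{par:ex}, Theorem \ref{thm:ann} applies to $L=(a+t)f^*M$, $A=\operatorname{div}(f^*s)$ and $B=0$. By Serre duality, the map
\[s:H^i\big(X,\Omega^j_X(af^*M)\big)\to H^i\big(X,\Omega^j_X((a+t)f^*M)\big)\]
is zero for $i+j>n$. For $a\gg0$ these are the spaces of global sections of the corresponding twists of $R^if_*\Omega^j_X$, and these twists are globally generated. So $s$ annihilates $R^if_*\Omega^j_X$.
\end{proof}

\para We end with a setting in which the divisors $H$ exist. Call a morphism $S\to\PP^r$ \emph{separably stratified} if $S$ is a finite union of smooth locally closed subvarieties, each of which is smooth over a smooth locally closed subvariety of $\PP^r$. In characteristic $0$ every morphism has this property.

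\begin{Corollary}\label{cor:GR}
Let $f:X\to\PP^r$ be generically finite onto its image $Y$, and assume that $X$ and $f$ lift together. Let $\pi:X'\to X$ be a proper birational morphism with $X'$ smooth and $I_Z\cO_{X'}=\cO_{X'}(-D)$. Assume that
\begin{itemize}
\item $D$ has snc support $E$ and coefficients at most $\mu$, where $\mu\geq 1$ and $p>2n^3\mu$;
\item $f$ is separably stratified, and so is the restriction of $f\circ\pi$ to each stratum of $(X',E)$, including $X'\setminus E$.
\end{itemize}
Then for all $i>0$,
\[R^if_*\omega_X=0\qquad\text{and}\qquad H^i\big(X,\omega_X\otimes f^*\cO(1)\big)=0.\]
\end{Corollary}

\begin{proof}
Let $L$ be the pullback of a hyperplane. By Paragraph \ref{par:ex}, $(\pi,E)$ is a $\mu$-resolution of $L$.

A general hypersurface of degree $N$ in $\PP^r$ is transversal to the finitely many smooth subvarieties that occur in the stratifications. Hence its pullback $H$ is smooth, and $\pi^*H$ is transversal to every stratum of $(X',E)$. Lifting the equation of the hypersurface and pulling it back along the lift of $f$ gives a lift of $(X,H)$.

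By Theorem \ref{thm:main}(3) and Serre duality, $H^i(X,\omega_X(aL))=0$ for $i>0$ and all $a\geq1$ prime to $p$. The case $a=1$ is the second assertion. For $a\gg0$ this group is the space of global sections of the globally generated sheaf $R^if_*\omega_X\otimes\cO(a)$, which gives the first.
\end{proof}

\end{document}
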